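\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib,url}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmq}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand*{\scal}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Stochastic gradient estimation of the geometric median in Hilbert spaces: a short proof of the $L^{p}$ rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric median of a distribution on a separable Hilbert space can be estimated by a stochastic gradient algorithm with steps of order $n^{-\alpha}$. \cite{G16} proved that the $2p$-th moment of the error is $O(n^{-p\alpha})$, and $O(n^{-p})$ after averaging. We give a short, self-contained proof under the same assumptions. Adding up the second order Taylor inequalities for the even powers of the error, with the weights of the series of $\cosh$, produces one linear recursion from which the rates follow. No truncation, no linearization and no prior moment estimate is needed for the non-averaged algorithm. The lower bounds and the almost sure rates are also recovered.
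\end{abstract}

\section{Introduction}

The geometric median of a random vector is the point whose mean distance to that vector is smallest. It goes back in statistics to \cite{Hal48}, and \cite{Kem87} studied its existence, uniqueness and robustness in Banach spaces. For large samples in a Hilbert space, \cite{HC} proposed to estimate it with an algorithm of \cite{RM51} type, followed by the averaging step of \cite{PJ92}.

For steps $\gamma_{n}$ of order $n^{-\alpha}$, the rate in quadratic mean of the Robbins-Monro algorithm was found by \cite{CCG}. The main theorem of \cite{G16} gives the rates of all its moments, and those of the averaged algorithm are deduced from it. The obstacle is that the gradient is bounded, so that far from the median the mean step is not proportional to the error. In \cite{G16} this is overcome by coupling two recursions, for the moments of orders $2p$ and $2p+2$, in an induction on both $p$ and $n$ with an auxiliary exponent. The argument linearizes the gradient and truncates the error at the level $n^{1-\alpha}$. It also takes from \cite{CCG} the case $p=1$, the boundedness of all moments and a contraction lemma. \cite{G19} carries this method over to locally strongly convex objectives.

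Another way to handle a bounded drift is to use a Lyapunov function with exponential growth, as in \cite{Haj82}. The work closest to ours is that of \cite{GP17,GP23}. For an objective $f$ on $\mathbb{R}^{d}$ with a bounded and Lipschitz Hessian, satisfying a condition of Kurdyka-\L{}ojasiewicz type, they show that the mean of $f^{p}e^{\phi(f)}$ along the algorithm is $O(\gamma_{n}^{p})$, for a suitable function $\phi$. Their 2017 version mentions the geometric median as lying outside its scope. For real quantiles, see also the moment bounds of \cite{CG21} and the tail bounds of \cite{CKW23}.

Our purpose is to prove the theorem of \cite{G16} as simply as we can. We keep the idea of Gadat and Panloup that the Lyapunov function should vanish to order $2p$ at the target and grow exponentially. What we add is a choice of this function for which almost nothing is left to estimate: we apply to the norm of the error the remainders
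\[
V_{p}(r):=\sum_{k\geq p}\frac{r^{2k}}{(2k)!}
\]
of the series of $\cosh r$. The objective does not enter this definition, so its Hessian plays no role. Moreover $V_{p}''=V_{p-1}$, so the second order term in Taylor's formula is just the previous member of the family. As a result, the means $v_{p,n}$ of $V_{p}$ at time $n$ satisfy, for all $p,n\geq 1$ and with a single constant $c>0$,
\[
v_{p,n+1}\leq (1-c\gamma_{n})\,v_{p,n}+\frac{\gamma_{n}^{2}}{2}\left(v_{p-1,n}+v_{p-1,n+1}\right).
\]
Each increase of $p$ thus gains a factor $\gamma_{n}$, and this is the theorem. None of the estimates in the papers above is assumed: the convexity properties that we need are proved as well.

Section \ref{sectiondefi} contains the assumptions and these convexity properties, and Section \ref{sectionalgo} describes the algorithms. The $L^{p}$ rates are stated in Section \ref{sectionlp}, together with the lemmas behind them, and the almost sure rates in Section \ref{sectionas}. All proofs are in the Appendix. The complete proof of the main result, Theorem \ref{theorm}, consists of the proof of Lemma \ref{lemdrift} and Section \ref{proofrm}.

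\section{Definitions and convexity properties}\label{sectiondefi}

Throughout, $X$ is a random element of a real separable Hilbert space $H$, with inner product $\scal{\cdot,\cdot}$ and norm $\|\cdot\|$. Its geometric median $m$ is the minimizer of
\[
G(h):=\E\left[\|X-h\|-\|X\|\right],\qquad h\in H.
\]
The assumptions are those of \cite{G16}.
\begin{itemize}
\item[\textbf{(A1)}] No straight line carries the law of $X$: every $h\in H$ is orthogonal to some $h'\in H$ with $\var\left(\scal{X,h'}\right)>0$.
\item[\textbf{(A2)}] For some constant $C$ and every $h\in H$,
\[
\E\left[\|X-h\|^{-1}\right]\leq C,\qquad \E\left[\|X-h\|^{-2}\right]\leq C .
\]
\end{itemize}
Under \textbf{(A1)} the minimizer exists and is unique \citep{Kem87}. By \textbf{(A2)} the law of $X$ has no atom, so we may set
\[
\Phi(h):=-\E\left[\frac{X-h}{\|X-h\|}\right].
\]
By dominated convergence, $\scal{\Phi(h),x}$ is the derivative of $G$ at $h$ in the direction $x$. In particular $\Phi(m)=0$. The next lemma is all that Theorem \ref{theorm} requires of $\Phi$.

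\begin{lem}\label{lemdrift}
Under \textbf{(A1)} and \textbf{(A2)}, there exists $c>0$ such that, for every $x\in H$,
\begin{equation}\label{drift}
\scal{\Phi(m+x),x}\geq c\,\|x\|\min(1,\|x\|).
\end{equation}
\end{lem}

For the averaged algorithm we also need the linear part of $\Phi$ at $m$. Write $R:=\|X-m\|$ and $u:=(X-m)/R$, and let $\Pi x:=x-\scal{u,x}u$ be the projection of $x$ onto $u^{\perp}$. The formula $\Gamma_{m}x:=\E\left[R^{-1}\Pi x\right]$ defines a linear operator of norm at most $C$.

\begin{lem}\label{lemlin}
Under \textbf{(A1)} and \textbf{(A2)}, there exists $\lambda>0$ such that, for every $x\in H$,
\[
\|\Gamma_{m}x\|\geq \lambda\|x\|,\qquad \|\Phi(m+x)\|\leq 2C\|x\|,\qquad \|\Phi(m+x)-\Gamma_{m}x\|\leq 4C\|x\|^{2}.
\]
\end{lem}

Properties of this kind are known: see \cite{HC} and \cite{CCG}, and \cite{MS23} for a growth bound of the same shape as \eqref{drift} for empirical measures. We give direct proofs.

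\section{The algorithms}\label{sectionalgo}

Let $X_{1},X_{2},\ldots$ be independent copies of $X$. The starting point $Z_{1}$ is bounded and independent of $(X_{n})_{n\geq 2}$; it may be a constant or a bounded function of $X_{1}$. The estimators of \cite{HC} are
\begin{equation}\label{algo}
Z_{n+1}=Z_{n}+\gamma_{n}U_{n+1},\qquad U_{n+1}:=\frac{X_{n+1}-Z_{n}}{\|X_{n+1}-Z_{n}\|},\qquad \overline{Z}_{n}:=\frac{1}{n}\sum_{k=1}^{n}Z_{k},
\end{equation}
where $\gamma_{n}=c_{\gamma}n^{-\alpha}$, $c_{\gamma}>0$ and $\alpha\in(1/2,1)$. Since $X$ has no atom, $U_{n+1}$ is almost surely well defined. With $\F_{n}:=\sigma(Z_{1},X_{2},\ldots,X_{n})$, it satisfies
\begin{equation}\label{propU}
\|U_{n+1}\|=1,\qquad \E\left[U_{n+1}\mid\F_{n}\right]=-\Phi(Z_{n}).
\end{equation}
We write $T_{n}:=Z_{n}-m$ and $r_{n}:=\|T_{n}\|$. As $r_{n+1}\leq r_{n}+\gamma_{n}$, each $r_{n}$ is a bounded random variable, and all the expectations below are finite.

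\section{$L^{p}$ rates of convergence of the algorithms}\label{sectionlp}

\subsection{$L^{p}$ rates of convergence of the Robbins-Monro algorithm}\label{sectionrm}

The main result is Theorem 4.1 of \cite{G16}.

\begin{theo}\label{theorm}
Under \textbf{(A1)} and \textbf{(A2)}, for each $p\geq 1$ there exists $K_{p}<\infty$ such that
\[
\E\left[\|Z_{n}-m\|^{2p}\right]\leq\frac{K_{p}}{n^{p\alpha}},\qquad n\geq 1.
\]
\end{theo}

The proof starts from Taylor's inequality for an even power of the norm. We bound the remainder by its values at the two ends of the step, which avoids any binomial expansion. The convention $0^{0}=1$ is in force.

\begin{lem}\label{lemtaylor}
For all $x,y\in H$ and every integer $k\geq 1$,
\[
\|y\|^{2k}\leq\|x\|^{2k}+2k\|x\|^{2k-2}\scal{x,y-x}+k(2k-1)\|y-x\|^{2}\left(\|x\|^{2k-2}+\|y\|^{2k-2}\right).
\]
\end{lem}

For one step of the algorithm, the first order term gives by \eqref{drift} a mean decrease proportional to $\gamma_{n}\min(1,r_{n})\,r_{n}^{2k-1}$. When $r_{n}$ is large, this falls short of the $\gamma_{n}r_{n}^{2k}$ that a contraction requires. The higher powers make up the difference once we sum over $k$. For integers $p\geq 0$, let
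\[
V_{p}(r):=\sum_{k\geq p}\frac{r^{2k}}{(2k)!},\qquad v_{p,n}:=\E\left[V_{p}(r_{n})\right].
\]

\begin{lem}\label{lemrec}
Under \textbf{(A1)} and \textbf{(A2)}, with $c$ as in Lemma \ref{lemdrift}, for all integers $p,n\geq 1$,
\begin{equation}\label{rec}
v_{p,n+1}\leq (1-c\gamma_{n})\,v_{p,n}+\frac{\gamma_{n}^{2}}{2}\left(v_{p-1,n}+v_{p-1,n+1}\right).
\end{equation}
\end{lem}

The two lemmas and the theorem are proved in Section \ref{proofrm}.

\subsection{$L^{p}$ rates of convergence of the averaged algorithm and optimality}\label{sectionmoy}

Theorem 4.2 of \cite{G16} follows from Theorem \ref{theorm}.

\begin{theo}\label{theomoy}
Under \textbf{(A1)} and \textbf{(A2)}, for each $p\geq 1$ there exists $A_{p}<\infty$ such that
\[
\E\left[\|\overline{Z}_{n}-m\|^{2p}\right]\leq\frac{A_{p}}{n^{p}},\qquad n\geq 1.
\]
\end{theo}

For this deduction we keep the usual summation by parts \citep{Pel00,HC,G16}. Set $\xi_{k+1}:=U_{k+1}+\Phi(Z_{k})$ and $\delta_{k}:=\Phi(Z_{k})-\Gamma_{m}T_{k}$. By \eqref{propU}, the $\xi_{k+1}$ are martingale differences of norm at most $2$. Recursion \eqref{algo} reads $\Gamma_{m}T_{k}=\xi_{k+1}+(T_{k}-T_{k+1})/\gamma_{k}-\delta_{k}$, whence
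\begin{equation}\label{dec}
n\Gamma_{m}\left(\overline{Z}_{n}-m\right)=M_{n}+D_{n},
\end{equation}
where
\[
M_{n}:=\sum_{k=1}^{n}\xi_{k+1},\qquad D_{n}:=\frac{T_{1}}{\gamma_{1}}-\frac{T_{n+1}}{\gamma_{n}}+\sum_{k=2}^{n}\left(\frac{1}{\gamma_{k}}-\frac{1}{\gamma_{k-1}}\right)T_{k}-\sum_{k=1}^{n}\delta_{k}.
\]

\begin{lem}\label{lemMD}
Let $\rho:=\max(\alpha/2,1-\alpha)$, so that $\rho<1/2$. Under \textbf{(A1)} and \textbf{(A2)}, for every integer $p\geq 1$,
\[
\E\left[\|M_{n}\|^{2p}\right]=O\left(n^{p}\right),\qquad \E\left[\|D_{n}\|^{2p}\right]=O\left(n^{2p\rho}\right).
\]
\end{lem}

The following lower bounds are due to \cite{CCG} and \cite{G16} respectively. With Jensen's inequality, they show that both theorems are sharp for every $p\geq 1$. We leave out $n=1$ because $Z_{1}=m$ is allowed.

\begin{prop}\label{propopt}
Under \textbf{(A1)} and \textbf{(A2)}, there exists $c'>0$ such that, for every $n\geq 2$,
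\[
\E\left[\|Z_{n}-m\|^{2}\right]\geq\frac{c'}{n^{\alpha}},\qquad \E\left[\|\overline{Z}_{n}-m\|^{2}\right]\geq\frac{c'}{n}.
\]
\end{prop}

\section{Almost sure rates of convergence}\label{sectionas}

As in \cite{G16}, bounds on moments of arbitrary order yield rates along almost every trajectory.

\begin{theo}\label{theoas}
Under \textbf{(A1)} and \textbf{(A2)}, for every $\beta<\alpha$ and every $\varepsilon>0$, almost surely,
\[
\|Z_{n}-m\|=o\left(n^{-\beta/2}\right),\qquad \|\overline{Z}_{n}-m\|=o\left(\frac{(\ln n)^{(1+\varepsilon)/2}}{\sqrt{n}}\right).
\]
\end{theo}

\appendix

\section{Appendix}

\subsection{Proofs of Section \ref{sectiondefi}}

Fix $x\in H$, and let $R':=\|X-m-x\|$ and $u':=(X-m-x)/R'$. Since $\Pi u=0$ and $\E[u]=-\Phi(m)=0$, we have
\begin{equation}\label{geom}
x=Ru-R'u',\qquad \Pi x=-R'\,\Pi u',\qquad \|\Pi u'\|\leq\|u-u'\|,\qquad \Phi(m+x)=\E[u-u'].
\end{equation}

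\begin{proof}[Proof of Lemma \ref{lemdrift}]
By \eqref{geom} and the bound $R'\leq R+\|x\|\leq(1+R)\max(1,\|x\|)$,
\[
\scal{u-u',x}=\frac{R+R'}{2}\,\|u-u'\|^{2}\geq\frac{\|\Pi x\|^{2}}{2R'}\geq\frac{1}{2\max(1,\|x\|)}\cdot\frac{\|\Pi x\|^{2}}{1+R}.
\]
It is therefore enough to find $c>0$, independent of $x$, such that
\begin{equation}\label{coer}
Q(x):=\E\left[\frac{\|\Pi x\|^{2}}{1+R}\right]\geq 2c\|x\|^{2}.
\end{equation}
The operator $S:x\mapsto\E\left[(1+R)^{-1}\scal{u,x}u\right]$ is self-adjoint and non-negative, with finite trace $s=\E\left[(1+R)^{-1}\right]$. It thus has a largest eigenvalue, with a unit eigenvector $e$. As $Q(x)=s\|x\|^{2}-\scal{Sx,x}$, we get $Q(x)\geq Q(e)\|x\|^{2}$. If $Q(e)$ were zero, then $u=\pm e$ and $X\in m+\mathbb{R}e$ almost surely, contrary to \textbf{(A1)}. So we can take $c=Q(e)/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemlin}]
By \eqref{coer}, $\scal{\Gamma_{m}x,x}\geq Q(x)\geq 2c\|x\|^{2}$, which gives the first bound with $\lambda=2c$. Next, $R(u-u')=x+(R'-R)u'$ and $|R'-R|\leq\|x\|$, so $\|u-u'\|\leq 2\|x\|/R$. With \eqref{geom} and \textbf{(A2)}, this gives the second bound. Finally, writing $u'=\scal{u,u'}u+\Pi u'$ and using \eqref{geom},
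\[
u-u'-\frac{\Pi x}{R}=\frac{\|u-u'\|^{2}}{2}\,u+\frac{R'-R}{R}\,\Pi u'.
\]
Each term on the right has norm at most $2\|x\|^{2}/R^{2}$. Taking expectations gives the third bound.
\end{proof}

\subsection{Proofs of Section \ref{sectionrm}}\label{proofrm}

\begin{proof}[Proof of Lemma \ref{lemtaylor}]
Let $d:=y-x$ and $x_{t}:=x+td$. The polynomial $g(t):=\|x_{t}\|^{2k}$ satisfies $g'(0)=2k\|x\|^{2k-2}\scal{x,d}$ and
\[
g''(t)=2k\|x_{t}\|^{2k-2}\|d\|^{2}+2k(2k-2)\|x_{t}\|^{2k-4}\scal{x_{t},d}^{2}\leq 2k(2k-1)\|x_{t}\|^{2k-2}\|d\|^{2},
\]
the second summand being absent if $k=1$. Now use $g(1)\leq g(0)+g'(0)+\frac12\max_{[0,1]}g''$, and $\|x_{t}\|\leq\max(\|x\|,\|y\|)$ for $t\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemrec}]
Apply Lemma \ref{lemtaylor} to $x=T_{n}$ and $y=T_{n+1}$, divide by $(2k)!$ and take expectations. By \eqref{propU} and \eqref{drift},
\[
\E\left[\frac{r_{n+1}^{2k}}{(2k)!}\right]\leq\E\left[\frac{r_{n}^{2k}}{(2k)!}\right]-c\gamma_{n}\E\left[\min(1,r_{n})\frac{r_{n}^{2k-1}}{(2k-1)!}\right]+\frac{\gamma_{n}^{2}}{2}\,\E\left[\frac{r_{n}^{2k-2}+r_{n+1}^{2k-2}}{(2k-2)!}\right].
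\]
Since $r_{n}$ and $r_{n+1}$ are bounded, we may sum over $k\geq p$:
\[
v_{p,n+1}\leq v_{p,n}-c\gamma_{n}\E\left[\min(1,r_{n})V_{p}'(r_{n})\right]+\frac{\gamma_{n}^{2}}{2}\left(v_{p-1,n}+v_{p-1,n+1}\right).
\]
It remains to see that $\min(1,r)V_{p}'(r)\geq V_{p}(r)$ for $r\geq 0$. The inequality $rV_{p}'\geq V_{p}$ holds term by term. The inequality $V_{p}'\geq V_{p}$ holds because $e^{r}(V_{p}'-V_{p})$ vanishes at $0$ and has derivative $e^{r}(V_{p-1}-V_{p})\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorm}]
By Jensen's inequality it is enough to treat integer values of $p$. As $r^{2p}\leq(2p)!\,V_{p}(r)$, we only have to show that $v_{p,n}=O(\gamma_{n}^{p})$, which we do by induction on $p\geq 0$.

Since $v_{0,n}=1+v_{1,n}$, inequality \eqref{rec} with $p=1$ gives $(1-\gamma_{n}^{2}/2)\,v_{0,n+1}\leq(1+\gamma_{n}^{2}/2)\,v_{0,n}$. Hence $(v_{0,n})$ is bounded, because $\sum\gamma_{n}^{2}<\infty$.

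Let $p\geq 1$, suppose that $v_{p-1,n}=O(\gamma_{n}^{p-1})$, and set $a_{n}:=v_{p,n}/\gamma_{n}^{p}$. Divide \eqref{rec} by $\gamma_{n+1}^{p}$, and note that $(\gamma_{n}/\gamma_{n+1})^{p}=1+O(1/n)=1+o(\gamma_{n})$ as $\alpha<1$. For some constant $B$ and all large $n$, we have $c\gamma_{n}\leq 1$ and
\begin{equation}\label{last}
a_{n+1}\leq\left(1-\frac{c\gamma_{n}}{2}\right)a_{n}+B\gamma_{n}\leq\max\left(a_{n},\frac{2B}{c}\right).
\end{equation}
So $(a_{n})$ is bounded.
\end{proof}

\begin{rmq}
Step \eqref{last} is the classical argument for such recursions, in the manner of \cite{Chu54}. Theorem \ref{theorm} also holds for $0<\alpha\leq 1/2$. In that case one starts the induction at $p=1$, where \eqref{rec} reads $(1-\gamma_{n}^{2}/2)\,v_{1,n+1}\leq(1-c\gamma_{n}+\gamma_{n}^{2}/2)\,v_{1,n}+\gamma_{n}^{2}$ and gives \eqref{last} directly.
\end{rmq}

\subsection{Proofs of Section \ref{sectionmoy}}

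We write $|Y|_{q}:=\left(\E\left[\|Y\|^{q}\right]\right)^{1/q}$ for a random element $Y$ of $H$.

\begin{proof}[Proof of Lemma \ref{lemMD}]
Let $M_{0}:=0$ and $w_{p,n}:=\E\left[\|M_{n}\|^{2p}\right]$. Apply Lemma \ref{lemtaylor} to $x=M_{n}$ and $y=M_{n+1}$. The first order term has mean zero and $\|y-x\|\leq 2$, so
\[
w_{p,n+1}\leq w_{p,n}+4p(2p-1)\left(w_{p-1,n}+w_{p-1,n+1}\right).
\]
As $w_{0,n}=1$, summing over $n$ gives $w_{p,n}=O(n^{p})$ by induction on $p$.

By Theorem \ref{theorm} and Lemma \ref{lemlin}, $|T_{k}|_{2p}=O(k^{-\alpha/2})$ and $|\delta_{k}|_{2p}\leq 4C|T_{k}|_{4p}^{2}=O(k^{-\alpha})$. Since $\gamma_{k}^{-1}-\gamma_{k-1}^{-1}=O(k^{\alpha-1})$, Minkowski's inequality yields
\[
|D_{n}|_{2p}=O\left(1+n^{\alpha/2}+\sum_{k=1}^{n}k^{\alpha/2-1}+\sum_{k=1}^{n}k^{-\alpha}\right)=O\left(n^{\rho}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomoy}]
We may again suppose that $p$ is an integer. By Lemma \ref{lemlin}, decomposition \eqref{dec} and Lemma \ref{lemMD},
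\[
\lambda n\,|\overline{Z}_{n}-m|_{2p}\leq|M_{n}|_{2p}+|D_{n}|_{2p}=O\left(\sqrt{n}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propopt}]
For $n\geq 2$, the conditional law of $U_{n}$ given $\F_{n-1}$ is not a point mass, by \textbf{(A1)}. Neither $Z_{n}$ nor $\overline{Z}_{n}$ can then be almost surely equal to $m$. Both expectations are thus positive, and only large values of $n$ have to be considered.

By \eqref{propU} and Lemma \ref{lemlin}, $\E[r_{n+1}^{2}]\geq(1-4C\gamma_{n})\E[r_{n}^{2}]+\gamma_{n}^{2}$. Set $b_{n}:=\E[r_{n}^{2}]/\gamma_{n}$. As $\gamma_{n+1}\leq\gamma_{n}$, once $4C\gamma_{n}\leq 1$ we get
\[
b_{n+1}\geq(1-4C\gamma_{n})b_{n}+\gamma_{n}\geq\min\left(b_{n},\frac{1}{4C}\right),
\]
which proves the first bound.

By orthogonality of martingale differences, Lemma \ref{lemlin} and Theorem \ref{theorm},
\[
|M_{n}|_{2}^{2}=\sum_{k=1}^{n}\left(1-|\Phi(Z_{k})|_{2}^{2}\right)=n-O\left(n^{1-\alpha}\right).
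\]
Hence \eqref{dec} and Lemma \ref{lemMD} give $Cn\,|\overline{Z}_{n}-m|_{2}\geq|M_{n}|_{2}-|D_{n}|_{2}=(1-o(1))\sqrt{n}$, which proves the second bound.
\end{proof}

\subsection{Proofs of Section \ref{sectionas}}

\begin{proof}[Proof of Theorem \ref{theoas}]
Choose an integer $p$ with $p(\alpha-\beta)>1$ and $p(1-2\rho)>1$. By Theorem \ref{theorm} and Lemma \ref{lemMD}, the series $\sum n^{p\beta}r_{n}^{2p}$ and $\sum n^{-p}\|D_{n}\|^{2p}$ have finite means, so their terms tend to zero almost surely. This proves the first claim, and shows that $\|D_{n}\|=o(\sqrt{n})$ almost surely.

Let $t_{k}:=\sqrt{k}\,(\ln(k+1))^{(1+\varepsilon)/2}$. Since $\sum t_{k}^{-2}<\infty$, the Hilbert space valued martingale $\sum_{k=1}^{n}\xi_{k+1}/t_{k}$ is bounded in $L^{2}$, and therefore converges almost surely. Kronecker's lemma then gives $\|M_{n}\|=o(t_{n})$ almost surely. The second claim follows from \eqref{dec} and Lemma \ref{lemlin}.
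\end{proof}

\end{document}
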